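\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\W}{\mathbf{W}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Y}{\mathbf{Y}}
\newcommand{\dd}{\mathbf{d}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\E}{\mathbb{E}}

\begin{document}
\title{The Price of Collusion in Private Coded Caching}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In private coded caching, introduced by Ravindrakumar, Panda, Karamchandani and Prabhakaran, a user may learn nothing about files it has not requested. We study the optimal rate when any $\ell$ users may pool what they see. For $N$ files and caches of size $M$, we achieve the rate $\ell+(N-1)/(M-1)$ for any number of users, by exchanging the roles of caches and transmissions. For $N\ge\ell$ this is optimal among all schemes to within one file when $M\ge N$, asymptotically when $\ell(M-1)/N$ grows, and to within a factor of $11$ always. For $N<\ell$ the problem is closely tied to unconditionally secure broadcast encryption. Here, for many users, we determine the optimal rate of linear schemes within a constant factor at every cache size. The memory they need is exponential in $N\ell/R$ once the rate $R$ is well below $\ell$. For arbitrary schemes and arbitrarily long files, we prove that a rate of $\ell^{o(1)}$ requires memory superpolynomial in $\ell$.
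\end{abstract}

\section{Introduction}
Caches near the users shift traffic away from peak hours. Maddah-Ali and Niesen~\cite{MN} showed that they can do much more: when placement and delivery are designed together, one coded transmission serves many users with different requests. The gain comes from users storing parts of files they will never ask for, which is unwelcome when content is paid for. Ravindrakumar \emph{et al.}~\cite{RPKP} therefore formulated \emph{private coded caching}, in which a user's cache and the broadcast must reveal nothing beyond its own file. Their scheme combines secret sharing with coded multicasting. Its rate is about $1+N/(M-1)$ for many users, and is within a factor of $16$ of the optimum for most parameters.

That guarantee holds against one user at a time. Two users together hold more shares than the threshold allows, and learn something about every file. The direct repair is to raise the threshold until it withstands $\ell$ caches. With $K$ users this gives rates of the form $\binom{K}{t+1}/\binom{K-\ell}{t}$. For $\ell\ge2$ and $K\to\infty$, the best of these lies between $2\ell$ and $e\ell$, however large the caches are. Two questions arise. What does collusion really cost? Can larger caches bring the rate far below $\ell$?

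We show that collusion is paid for additively: the rate $\ell+(N-1)/(M-1)$ is achievable, and $\ell$ is a lower bound when $N\ge\ell$. In our scheme the \emph{demand vectors} play the part that the users play in~\cite{RPKP}. The broadcast carries raw shares, and the caches carry the coded sums. With fewer files than colluders, rates far below $\ell$ become possible, but they are expensive. We show that linear schemes need exponential memory to reach them, and we give a scheme that matches this bound. For unrestricted schemes we prove a superpolynomial bound, by gluing together conditionally independent copies of many deliveries.

Without collusion, Fang, Liu and Kang found the endpoints of the tradeoff~\cite{FLK1}, the exact tradeoff for three users~\cite{FLK3}, and a factor-$9/2$ characterization when demands are also private~\cite{FLK2}. Secrecy against an outside listener is studied in~\cite{STC}. The work closest to ours is that of Ma and Shao~\cite{MS}, who introduced colluding users and proved a scheme order-optimal under conditions on the parameters. The case of few files is related to \emph{broadcast encryption}~\cite{FN}. The information-theoretic key-size bounds that we know for that problem concern broadcasts about as long as the message~\cite{BC,KYDB}. The tradeoff of Luby and Staddon~\cite{LS} allows longer broadcasts, but only for combinatorial schemes built from indivisible keys. We are not aware of an earlier exponential bound for all linear schemes,\ or of a superpolynomial bound for arbitrary schemes at every constant rate.

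Section~\ref{sec:setup} formulates the problem and Section~\ref{sec:results} states the results. Section~\ref{sec:scheme} gives examples and then the schemes. Section~\ref{sec:converse} proves lower bounds and order-optimality. Section~\ref{sec:below} treats rates below $\ell$, and Section~\ref{sec:discussion} discusses consequences and what remains open.

\section{Problem Formulation}\label{sec:setup}
\noindent\emph{Notation:} We write $[n]=\{1,\dots,n\}$, and $\log$ is to base $2$. A set used as a subscript selects a tuple, as in $\Z_B=(Z_k)_{k\in B}$.

A server holds $N\ge2$ independent uniform files $\W=(W_1,\dots,W_N)$ of $F$ bits each, together with private randomness. In the placement phase it stores $Z_k$, of $MF$ bits, at user $k\in[K]$. A demand vector $\dd\in[N]^K$ is then announced, and the server broadcasts $X_\dd$, of $RF$ bits. User $k$ must recover $W_{d_k}$ from $(X_\dd,Z_k)$.

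Fix $\ell$ with $1\le\ell<K$. A \emph{coalition} is a nonempty set $B$ of at most $\ell$ users, and $\dd(B)$ is the set of files that its members request. The leakage of a scheme is
\[
\max_{\dd}\ \max_{1\le|B|\le\ell} I\big(\W_{[N]\setminus\dd(B)};X_\dd,\Z_B\big).
\]

\begin{definition}
The pair $(M,R)$ is \emph{$\ell$-privately achievable} if, for every $\epsilon>0$ and all large $F$, some scheme with memory at most $M+\epsilon$ and rate at most $R+\epsilon$ has error probability and leakage at most $\epsilon$. The infimum of such $R$ is $R^\star(M)$.
\end{definition}

The problem of~\cite{RPKP} is the case $\ell=1$. As there, we consider $M\ge1$. As in~\cite{FLK2}, the server may use its randomness in both phases.

A scheme is \emph{linear} if the files and the randomness consist of independent uniform symbols of a finite field, and every cached or broadcast symbol is a linear function of them. The broadcast coefficients may depend on $\dd$ in any way. Let $R_L(M)$ be the infimum of the rates of linear schemes with memory at most $M$, no error and no leakage.

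\section{Main Results}\label{sec:results}
We begin with achievability.

\begin{theorem}\label{th:ach}
For every $M\ge1$,
\[
R^\star(M)\le R_L(M)\le R_A(M)\triangleq\min\Big\{K,\ \ell+\frac{N-1}{M-1}\Big\}.
\]
For $M>N$ we also have $R_L(M)\le N\big(2+\ell/\ln(M/N)\big)$.
\end{theorem}

At $M=1$ we read $R_A=K$. The next bounds hold for all schemes, linear or not.

\begin{theorem}\label{th:lb}
Let $(M,R)$ be $\ell$-privately achievable.
\begin{enumerate}
\item[(a)] For $1\le\lambda\le\min\{\ell,N\}$ and $0\le k\le\min\{N,K\}-\lambda$,
\[
R\ge\lambda+\sum_{j=1}^{k}\Big(1-\frac{jM}{N-\lambda-j+1}\Big).
\]
In particular, $R\ge\min\{\ell,N\}$.
\item[(b)] For positive integers $s<N$ and $r$ with $rs<K$, we have $R\ge s\sum_{i=1}^{r}\big(1-i(M-1)\big)$.
\item[(c)] If $N\le\ell$, then $R\ge\min\big\{\ell/3,\ (N-1)\ell/(12M)\big\}$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{th:gap}
If $N\ge\ell$, then for all $K>\ell$ and $M\ge1$,
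\[
1\le\frac{R_A(M)}{R^\star(M)}\le\min\Big\{11,\ 1+\frac{N-1}{\ell(M-1)}\Big\}.
\]
If $N<\ell$ and $M\le N$, the ratio is at most $34$.
\end{theorem}

Thus for $N\ge\ell$ the optimal rate is $\ell(1+o(1))$ whenever $\ell(M-1)/N\to\infty$, uniformly in $K$. This includes caches that are a vanishing fraction of the library. For $M\ge N\ge\ell$ the optimum lies between $\ell$ and $\ell+1$.

The remaining regime has few files, many colluders and large caches. For linear schemes and many users, we settle it as well.

\begin{theorem}\label{th:lin}
Let $K\ge N\ell$ and $M\ge1$. Then
\begin{equation}\label{eq:lin}
R_L(M)\ge\min\Big\{\frac{\ell}{10},\ \frac{(N-1)\ell}{200\log(2M)}\Big\}.
\end{equation}
Consequently $U/411\le R_L(M)\le3U$, where
\[
U\triangleq\min\Big\{K,\ \frac{N-1}{M-1}+\min\Big\{\ell,\ N+\frac{N\ell}{\log(2M)}\Big\}\Big\}.
\]
\end{theorem}

In words, a linear scheme of rate $R<\ell/10$ needs memory $2^{\Omega(N\ell/R)}$. Our last result shows that nonlinear coding cannot make small rates cheap, however long the files are.

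\begin{theorem}\label{th:gen}
Let $(M,R)$ be $\ell$-privately achievable. For every integer $k\ge1$, with $\Gamma=\lceil2k(R+1)\rceil$,
\begin{equation}\label{eq:gen}
M\ge\frac12\prod_{i=1}^{k}\Big\lfloor\frac{\ell-1}{k\,\Gamma^{i}}\Big\rfloor .
\end{equation}
In particular, for every positive integer $a$ there is $c_a>0$ such that $M\le\ell^a$ implies $R\ge c_a\,\ell^{1/(2a+1)}$. If $R\le(\log\ell)^{O(1)}$, then $M\ge2^{\Omega(\log^2\ell/\log\log\ell)}$.
\end{theorem}

\section{Achievability Scheme}\label{sec:scheme}
All schemes work over a sufficiently large field of characteristic $2$. User $k$ is assigned its own field element $\alpha_k$. A \emph{mask} is a uniformly random polynomial of degree less than $\ell$, and different masks are independent. Any $\ell$ values of a mask at distinct points are independent and uniform~\cite{Shamir}.

\subsection{Examples}
\subsubsection{A scheme for $M=1$}
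Each user stores an independent one-time pad, and the server sends each request under that user's pad. The rate is $K$.

\subsubsection{A scheme of rate $\ell$}
Let each file be one symbol, and draw a mask $P_\ee$ for each $\ee\in[N]^K$. User $k$ stores $P_\ee(\alpha_k)+W_{e_k}$ for every $\ee$. To serve $\dd$, the server sends the $\ell$ coefficients of $P_\dd$. This opens one entry in each cache, and all other entries held by a coalition stay uniform. The memory is $N^K$.

\subsubsection{Two demand vectors sharing an entry}
Suppose that only $\dd$ and $\ee$ can occur. Split each file as $W_n=S_{n,\dd}+S_{n,\ee}$, with $S_{n,\dd}$ uniform. User $k$ stores the single symbol
\[
P(\alpha_k)+S_{d_k,\ee}+S_{e_k,\dd}.
\]
To serve $\dd$, the server sends $P$ and the shares $S_{n,\dd}$ of all files. User $k$ removes the first and last terms, and then has both shares of $W_{d_k}$. The stored sum is useful under two demand vectors, just as a coded transmission in~\cite{MN} is useful to two users.

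\subsection{Generalized Achievability Scheme}
We now code across all demand vectors at once. Coded placement with plain delivery appears in~\cite{CFL}, and artificial users appear in work on demand privacy~\cite{WC}. Sharing differences of files, which replaces $N$ by $N-1$, is an idea from~\cite{FLK2}.

Let $M>1$, $D=N^K$ and $\tau=\lceil D/M\rceil-1$. A \emph{position} is a $\tau$-subset of $[N]^K$. Put $f=\binom{D-1}{\tau}$ and $z=\binom{D-1}{\tau-1}$, with $z=0$ if $\tau=0$. There are $f+z$ positions, and $z$ of them contain any given demand vector.

Each file has $f$ symbols. A \emph{share vector} of an $f$-symbol secret lists the values, at $f+z$ distinct points indexed by the positions, of a polynomial of degree less than $f+z$ whose top $f$ coefficients are the secret. A share vector determines its secret linearly. For any secret, any $z$ positions and any values at those positions, exactly one share vector takes these values.

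\emph{Placement.} For $n<N$, draw independently a uniform share vector $\Delta_n$ of $W_n-W_N$, and put $\Delta_N=0$. Draw a mask $P_V$ for each $(\tau+1)$-subset $V$ of $[N]^K$. For every such $V$, user $k$ stores
\[
Z_{k,V}=P_V(\alpha_k)+\sum_{\ee\in V}\Delta_{e_k,\,V\setminus\{\ee\}} .
\]
The memory used is $\binom{D}{\tau+1}/f=D/(\tau+1)\le M$.

\emph{Delivery.} Given $\dd$, let $\sigma$ be the share vector of $W_N$ that vanishes on the positions containing $\dd$. The server sends
\[
\big(\Delta_{n,A}\big)_{n<N,\ A\ni\dd}\qquad\text{and}\qquad Q_V=P_V-\sigma_{V\setminus\{\dd\}}\quad\text{for all } V\ni\dd .
\]
There are $f$ sets $V\ni\dd$. Since $\tau<D/M$, the rate is
\[
\ell+\frac{(N-1)z}{f}=\ell+\frac{(N-1)\tau}{D-\tau}\le\ell+\frac{N-1}{M-1}.
\]

\emph{Decoding.} The vector $\Delta_{d_k}+\sigma$ is a share vector of $W_{d_k}$. Its entries at positions containing $\dd$ are in the broadcast, or are zero if $d_k=N$. For a position $A\not\ni\dd$, put $V=A\cup\{\dd\}$. Then
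\begin{equation}\label{eq:dec}
Z_{k,V}=Q_V(\alpha_k)+(\Delta_{d_k}+\sigma)_A+\sum_{\ee\in A}\Delta_{e_k,\,V\setminus\{\ee\}} .
\end{equation}
Every position in the last sum contains $\dd$, so user $k$ can solve for $(\Delta_{d_k}+\sigma)_A$.

\emph{Privacy.} Fix a coalition $B$ and the values of all files. The broadcast shares are independent and uniform. Given all the share vectors, so are the polynomials $Q_V$ for $V\ni\dd$ and the symbols $Z_{k,V}$ for $k\in B$, $V\not\ni\dd$. The joint law of these three groups therefore does not depend on the files. The rest of the coalition's view is given by~\eqref{eq:dec}. There, $\Delta_{d_k}+\sigma$ is the unique share vector of $W_{d_k}$ that agrees with the broadcast on the positions containing $\dd$. So the rest of the view is a function of the three groups and $\W_{\dd(B)}$, and the leakage is zero. With the first example, this proves the first part of Theorem~\ref{th:ach}.

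\subsection{A Scheme for Few Files}
Fix an integer $\rho\ge2$. We achieve $R=N\rho$ with $M=N\big(\rho/(\rho-1)\big)^\ell$ by handling each file separately, with independent keys. Indexing keys by words is in the spirit of the constructions for conditional disclosure of long secrets in~\cite{AA,ABNP}.

A file has $f=\rho^{K-1}(\rho-1)^\ell$ symbols. For each file and each $x\in[\rho]^K$, draw $\rho^\ell$ key symbols, and give them to every user $k$ with $x_k=1$. This uses the stated memory.

Let $G\ne\emptyset$ be the set of users requesting a given file, and put $b=\rho^{K-|G|}(\rho-1)^\ell$. Encode the file with an MDS code of length $\rho f=\rho^{|G|}b$, and cut the codeword into blocks of $b$ symbols indexed by $y\in[\rho]^G$. For each $y$, collect the $\rho^{K-|G|+\ell}$ key symbols with $x|_G=y$, and multiply them by a $b$-row matrix in which any $b$ columns are independent. Add the result to block $y$ and send it.

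A user $k\in G$ can unmask every block with $y_k=1$. These blocks hold $f$ symbols, so it decodes. A coalition $B$ disjoint from $G$ lacks $\rho^{K-|G|+\ell}(1-1/\rho)^{|B|}\ge b$ of the keys behind each block. For such a coalition, the whole transmission for this file is uniform and independent of the files and of the rest of its view. Hence the leakage is zero.

Taking $\rho=1+\lceil\ell/\ln(M/N)\rceil$ gives $(\rho/(\rho-1))^\ell\le e^{\ell/(\rho-1)}\le M/N$. This completes the proof of Theorem~\ref{th:ach}.

\section{Lower Bound and Order-Optimality}\label{sec:converse}
We divide entropies by $F$ and follow a sequence of schemes along which $\epsilon\to0$. Each argument uses a number of decoding and privacy relations that does not depend on $F$. By Fano's inequality the accumulated error is $o(1)$, and we omit it.

A coalition $B$ decodes $\W_{\dd(B)}$, so privacy gives
\begin{equation}\label{eq:p1}
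I\big(\W_{[N]\setminus\dd(B)};X_\dd,\Z_B,\W_{\dd(B)}\big)=0 .
\end{equation}
When everyone requests file $2$, this gives $I(W_1;\Z_B)=0$. When everyone requests file $1$, it gives $I(\W_{[N]\setminus\{1\}};\Z_B\mid W_1)=0$. Hence
\begin{equation}\label{eq:p2}
I(\W;\Z_B)=0\qquad\text{for } |B|\le\ell .
\end{equation}

\emph{Proof of Theorem~\ref{th:lb}(a).} We use the successive decoding argument of~\cite{YMA}. Let users $1,\dots,\lambda+k$ request distinct files, and put $W^{i}=(W_{d_1},\dots,W_{d_i})$. Since user $i$ decodes,
\[
H(X_\dd\mid \Z_{[i-1]},W^{i-1})\ge H(W_{d_i}\mid \Z_{[i]},W^{i-1})+H(X_\dd\mid \Z_{[i]},W^{i}).
\]
Thus $R\ge\sum_iH(W_{d_i}\mid\Z_{[i]},W^{i-1})$. By~\eqref{eq:p2}, the first $\lambda$ terms equal $1$. For $i=\lambda+j$, the $n'=N-\lambda-j+1$ files outside $W^{i-1}$ have entropy $n'$ given $(\Z_{[\lambda]},W^{i-1})$. They therefore have entropy at least $n'-jM$ given $(\Z_{[i]},W^{i-1})$. Averaged over a uniformly random choice of distinct requests, the $i$th term is at least $1-jM/n'$.

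\emph{Proof of (b).} This adapts the grouping argument of~\cite{FLK2}. Suppose that $d_j=1$ and that some user requests another file. Then $X_\dd$ is independent of $W_1$, and
\begin{equation}\label{eq:res}
H(Z_j\mid X_\dd,W_1)=H(Z_j\mid X_\dd)-H(W_1\mid X_\dd)\le M-1 .
\end{equation}
Take disjoint groups $G_1,\dots,G_r$ of $s$ users each, and one further user. Let $X$ serve the demand in which $G_i$ requests the files $J=\{2,\dots,s+1\}$ and everyone else requests file $1$. The privacy of the further user gives $H(\W_J\mid X,W_1)=s$. With $G_{<i}=G_1\cup\dots\cup G_{i-1}$, decoding and~\eqref{eq:res} give
\[
H(\Z_{G_i}\mid\Z_{G_{<i}},W_1)\ge H(\W_J\mid X,\Z_{G_{<i}},W_1)\ge s-(i-1)s(M-1).
\]
Now consider the demand in which only the further user requests file $2$ and all others request file $1$. By~\eqref{eq:res}, $H(\Z_{G_1\cup\dots\cup G_r}\mid W_1)\le R+rs(M-1)$. Summing the previous display over $i$ proves (b).

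\emph{Proof of (c).} We first show that a user is correlated with the broadcast in a way that a coalition cannot account for. Let $1\le|C|<\ell$ and $n=d_j\notin\dd(C)$. By~\eqref{eq:p1}, $H(X_\dd\mid\Z_C,\W)=H(X_\dd\mid\Z_C,\W_{[N]\setminus\{n\}})$. By decoding and~\eqref{eq:p2},
\[
H(X_\dd\mid\Z_C,Z_j,\W)=H(X_\dd\mid\Z_C,Z_j,\W_{[N]\setminus\{n\}})-1 .
\]
Therefore
\begin{equation}\label{eq:corr}
I(X_\dd;Z_j\mid\Z_C,\W)\ge1 .
\end{equation}

Assume $R<\ell/3$. By (a), $R\ge N$. Put $r=\lceil2R/(N-1)\rceil\ge3$, so that $(N-1)r\le3R$. Put $w=\lfloor\ell/((N-1)r)\rfloor\ge\ell/(6R)$. Let $h(c)$ be the average of $H(Z_j\mid\Z_C,\W)$ over $|C|=c$ and $j\notin C$, with $h(K)=0$. This function is nonincreasing and at most $M$.

Fix $c=1+t(N-1)r$ with $0\le t<w$. Choose uniformly at random a set $C$ of $c$ users and ordered groups $G_2,\dots,G_N$ of $r$ users, all disjoint. This takes at most $\ell+1\le K$ users. Let $X$ serve the demand in which $G_n$ requests file $n$ and everyone else requests file $1$. The set $C_n=C\cup G_2\cup\dots\cup G_{n-1}$ has size $c_n=c+(n-2)r<\ell$. If $j\in G_n$ and $J$ is the set of its predecessors in $G_n$, then~\eqref{eq:corr} gives
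\[
I(Z_j;\Z_J\mid\Z_{C_n},\W)\ge1-I(X;Z_j\mid\Z_J,\Z_{C_n},\W).
\]
The mean of the left side is at most $h(c_n)-h(c_n+r)$. Sum over all $j$ and $n$. By the chain rule, the subtracted terms total at most $H(X)\le R$. Hence
\[
h(c)-h\big(c+(N-1)r\big)\ge N-1-\frac Rr\ge\frac{N-1}{2}.
\]
Summing over $t$ gives $M\ge w(N-1)/2\ge(N-1)\ell/(12R)$. \hfill$\square$

Theorem~\ref{th:gap} follows by choosing the parameters in these bounds, as shown in the Appendix.

\section{Rates Below the Coalition Size}\label{sec:below}
The proof of Theorem~\ref{th:lb}(c) shows that every batch of colluders removes a fixed \emph{amount} of uncertainty about a cache. We now obtain much stronger bounds, in two different ways.

\subsection{Linear Schemes}
The idea is to isolate the part of the key material that many users hold. A short broadcast has to rely on this part, and each new colluder removes a fixed \emph{fraction} of it. The subspace we use is an analogue of the critical subspaces in the theory of Brascamp--Lieb inequalities~\cite{BCCT}.

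Let each file have $f$ symbols. Identify every variable with the space of linear functionals that it determines, and write $\cW_n$, $\cZ_j$ and $\cX_\dd$ for these spaces. Put $\cW=\sum_n\cW_n$ and $\cZ_B=\sum_{j\in B}\cZ_j$. Decoding means $\cW_{d_j}\subseteq\cX_\dd+\cZ_j$. For $1\le|B|\le\ell$, privacy gives
\[
(\cX_\dd+\cZ_B)\cap\cW=\sum_{n\in\dd(B)}\cW_n,\qquad \cZ_B\cap\cW=0 .
\]

\begin{lemma}\label{lem:theta}
Work modulo $\cW$. For each $\dd$ and $j$ there is a subspace $\Theta_j\subseteq\cX_\dd\cap\cZ_j$ of dimension at most $f$ with the following property. If $1\le|B|<\ell$ and $d_j\notin\dd(B)$, then $\dim\Theta_j=f$ and $\Theta_j\cap\cZ_B=0$.
\end{lemma}
\begin{proof}
Before passing to the quotient, choose linear maps $\xi:\cW_{d_j}\to\cX_\dd$ and $\zeta:\cW_{d_j}\to\cZ_j$ with $u=\xi(u)+\zeta(u)$. Let $\Theta_j$ be the image of $\xi$ modulo $\cW$, which is also the image of $\zeta$ modulo $\cW$. Suppose that $\xi(u)=u'+\beta$ with $u'\in\cW$ and $\beta\in\cZ_B$. Then $u'\in\sum_{n\in\dd(B)}\cW_n$. Moreover $u-u'=\zeta(u)+\beta$ lies in $\cZ_{B\cup\{j\}}\cap\cW=0$. Since $d_j\notin\dd(B)$, we get $u=0$.
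\end{proof}

\emph{Proof of~\eqref{eq:lin}.} Assume $R<\ell/10$. Then $R\ge N$ by Theorem~\ref{th:lb}(a), whose proof applies over any alphabet. In particular $\ell>20$. Put
\[
r=\Big\lceil\frac{4R}{N-1}\Big\rceil,\qquad w=\Big\lfloor\frac\ell4\Big\rfloor\ge\frac\ell5,\qquad \Lambda=\frac{w}{2r},
\]
and note that $(N-1)r\le5R<\ell/2$. For each $n\in\{2,\dots,N\}$ choose an ordered \emph{sample} $A_n$ of $r$ users and an ordered \emph{pool} $P_n$ of $4w$ users. The choice is uniformly random and all the sets are disjoint, which is possible since $K\ge N\ell$. Let $C_n=A_2\cup\dots\cup A_{n-1}$, and let $B_{n,v}$ consist of the first $v$ users of $P_n$.

\emph{Step 1: the widely held subspace.} Fix $n$, and work modulo $\cW+\cZ_{C_n}$. Let $T$ be a subspace that maximizes
\[
\sum_{j\in P_n}\dim(\cZ_j\cap T)-\Lambda\dim T,
\]
chosen as a function of the unordered sets $C_n$ and $P_n$. Comparison with the zero space gives $\dim T\le4wMf/\Lambda=8rMf$. Comparison with $T+Y$, for any subspace $Y$, gives
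\begin{equation}\label{eq:up}
\sum_{j\in P_n}\big[\dim(\cZ_j\cap Y)-\dim(\cZ_j\cap Y\cap T)\big]\le\Lambda\dim Y .
\end{equation}

\emph{Step 2: colluders cover it geometrically.} With $B=B_{n,v}$, define
\[
D_{n,v}=\dim T-\dim(T\cap\cZ_B),\qquad \gamma_j=\dim(\cZ_j\cap T)-\dim(\cZ_j\cap T\cap\cZ_B).
\]
Comparison with $T\cap\cZ_B$ gives $\sum_{j\in P_n}\gamma_j\ge\Lambda D_{n,v}$, and $\gamma_j=0$ for $j\in B$. If $j$ is the next user of the pool, then $D_{n,v}-D_{n,v+1}\ge\gamma_j$. This user is uniform on $P_n\setminus B$, so $\E D_{n,v+1}\le(1-1/(8r))\,\E D_{n,v}$. Hence
\begin{equation}\label{eq:decay}
\E D_{n,w}\le8rMf\,e^{-w/(8r)} .
\end{equation}

\emph{Step 3: privacy keeps it from being covered.} Fix $v$ with $w\le v<2w$. Let $\dd$ be the demand in which, for each $n\ge2$, the users of $A_n\cup(P_n\setminus B_{n,v})$ request file $n$, and all others request file $1$. Take the spaces $\Theta_j$ for this $\dd$, and put $Y_n=\sum_{i\in A_n}\Theta_i$.

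Let $j_n$ be the $(v+1)$st user of $P_n$, and let $\eta_n$ be the dimension of $\Theta_{j_n}$ modulo $\cW+Y_2+\dots+Y_n$. Given $\dd$ and the earlier samples, $j_n$ is exchangeable with the members of $A_n$. By submodularity, the expected dimension added by each successive member of an exchangeable sequence is nonincreasing. So $\E\eta_n$ is at most $1/r$ times the expected dimension that $Y_n$ adds to $Y_2+\dots+Y_{n-1}$. Modulo $\cW$, all the $Y_n$ lie in $\cX_\dd$. Therefore
\begin{equation}\label{eq:eta}
\sum_{n=2}^N\E\eta_n\le\frac{Rf}{r}\le\frac{(N-1)f}{4}.
\end{equation}

Now fix $n$, write $j=j_n$, and work again modulo $\cW+\cZ_{C_n}$. This quotient kills $Y_2,\dots,Y_{n-1}$. The set $C_n\cup B_{n,v}$ is nonempty, has fewer than $\ell$ members, and does not request file $n$. By Lemma~\ref{lem:theta}, $\Theta_j$ has dimension $f$ in the quotient and meets $\cZ_{B_{n,v}}$ trivially. Also $\dim(\Theta_j\cap Y_n)\ge f-\eta_n$. Let $\beta_j$ be the $j$th term of~\eqref{eq:up} for $Y=Y_n$. Then
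\[
\gamma_j\ge\dim(\Theta_j\cap Y_n\cap T)\ge f-\eta_n-\beta_j .
\]
Given $\dd$, $T$ and $Y_n$, together with the samples and the unordered pools, the user $j$ is uniform among at least $2w$ members of $P_n$. Since $\dim Y_n\le rf$, \eqref{eq:up} gives $\E\beta_j\le\Lambda rf/(2w)=f/4$. With~\eqref{eq:eta}, we obtain
\[
\sum_{n=2}^N\E\big[D_{n,v}-D_{n,v+1}\big]\ge\frac{(N-1)f}{2}.
\]

\emph{Step 4: conclusion.} Summing over the $w$ values of $v$ gives $\sum_n\E D_{n,w}\ge(N-1)wf/2$. With $x=w/(8r)$, comparison with~\eqref{eq:decay} yields $xe^x\le2M$. Since $M\ge1$, this implies $x\le\log(2M)$. Hence
\[
R\ge\frac{(N-1)r}{5}\ge\frac{(N-1)\ell}{200\log(2M)} .
\]
This proves~\eqref{eq:lin}. The comparison with $U$ is in the Appendix. \hfill$\square$

\subsection{Arbitrary Schemes}
For general random variables there is no subspace $T$ to work with. We instead build a long list of encrypted secrets, all of which one user can decrypt, and most of which remain hidden even after the earlier ones are revealed. That user's cache must then be large. The actual deliveries may not form such a list, because one of them can give away the others. We therefore replace them by conditionally independent copies, a device due to Zhang and Yeung~\cite{ZY}.

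Let $P$ be a nonempty set of users. A \emph{$P$-sequence} of length $u$ is a list $\Y=(Y_1,\dots,Y_u)$ of pairs $Y_t=(S_t,X_t)$, jointly distributed with the caches $\Z$, such that
\[
H(Y_t)\le R+1\qquad\text{and}\qquad H(S_t\mid X_t,Z_j)=0\quad\text{for all } j\in P .
\]
The caches keep their true joint law. For a random variable $T$, define
\[
\Phi(\Y\mid T)=\sum_{t=1}^uH(S_t\mid X_t,\Y_{[t-1]},T).
\]
For $j\in P$, the $t$th term equals $I(S_t;Z_j\mid X_t,\Y_{[t-1]},T)$, which is at most $I(Y_t;Z_j\mid\Y_{[t-1]},T)$. The chain rule therefore gives
\begin{equation}\label{eq:phiM}
\Phi(\Y\mid T)\le M .
\end{equation}
In the same way, for any $T'$,
\begin{equation}\label{eq:lip}
\Phi(\Y\mid T)-I(\Y;T'\mid T)\le\Phi(\Y\mid T,T')\le\Phi(\Y\mid T).
\end{equation}

\begin{lemma}\label{lem:glue}
Let $P,C,V_1,\dots,V_b$ be disjoint sets of users, and put $C_i=C\cup V_1\cup\dots\cup V_{i-1}$. For each $i$, let $V_i'\subseteq V_i$ and let $\Y^i$ be a $P$-sequence. Then there is a $P$-sequence $\Y$, whose length is the sum of their lengths, with
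\[
\Phi(\Y\mid\Z_C)\ge\sum_{i=1}^b\Big[\Phi(\Y^i\mid\Z_{C_i})-I(\Y^i;\Z_P\mid\Z_{C_i\cup V_i'})\Big].
\]
\end{lemma}
\begin{proof}
Given $\Z$, redraw the $\Y^i$ independently, each from its conditional law given $\Z_{C_i\cup V_i'\cup P}$. This changes no term on the right, and each $\Y^i$ is still a $P$-sequence. Let $\Y$ be their concatenation, and write $\Y^{<i}=(\Y^1,\dots,\Y^{i-1})$. By~\eqref{eq:lip},
\[
\Phi(\Y\mid\Z_C)=\sum_i\Phi(\Y^i\mid\Y^{<i},\Z_C)\ge\sum_i\big[\Phi(\Y^i\mid\Z_{C_i})-I(\Y^i;\Y^{<i}\mid\Z_{C_i})\big].
\]
Each subtracted term is at most
\[
I(\Y^i,\Z_{V_i};\Y^{<i}\mid\Z_{C_i})=H(\Y^{<i}\mid\Z_{C_i})-H(\Y^{<i+1}\mid\Z_{C_{i+1}})+H(\Y^i\mid\Z_{C_{i+1}}).
\]
The first two terms telescope, so the total loss is at most $\sum_iH(\Y^i\mid\Z_{C_{i+1}})-H(\Y\mid\Z_{C_{b+1}})$. By construction,
\[
H(\Y\mid\Z_{C_{b+1}})\ge H(\Y\mid\Z)=\sum_iH(\Y^i\mid\Z_{C_i\cup V_i'\cup P}).
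\]
Finally, $H(\Y^i\mid\Z_{C_{i+1}})\le H(\Y^i\mid\Z_{C_i\cup V_i'})$, and the lemma follows.
\end{proof}

\emph{Proof of Theorem~\ref{th:gen}.} Put $b_i=\lfloor(\ell-1)/(k\Gamma^i)\rfloor$, and assume that all $b_i\ge1$, since otherwise~\eqref{eq:gen} is trivial. Let $u_j=\prod_{j<i\le k}b_i$. We prove the following claim by downward induction on $j=k,\dots,0$.

\emph{Claim.} Let $p=\Gamma^j$, and let $c\ge1$ satisfy $c+p\le2+j(\ell-1)/k$. To each pair $(P,C)$ of disjoint sets with $|P|=p$ and $|C|=c$ one can assign a $P$-sequence $\Y$ of length $u_j$ such that, on average over the pairs,
\[
\Phi(\Y\mid\Z_C)\ge u_j\Big(1-\frac{(k-j)(R+1)}{\Gamma}\Big).
\]

For $j=k$ we have $c\le\ell$. Let the users in $P$ request file $2$ and all others request file $1$, and take the single pair $(W_2,X_\dd)$. Privacy gives $\Phi=1$.

Now let $j<k$ and $b=b_{j+1}$. Choose disjoint sets $P,C,V_1,\dots,V_b$ uniformly at random, with $|V_i|=(\Gamma-1)p$. For every $i\le b$,
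\[
|C_i|+|P\cup V_i|\le c+p+b\,\Gamma^{j+1}\le2+\frac{(j+1)(\ell-1)}{k}\le K .
\]
So the sets exist, and the claim for $j+1$ applies to the pair $(P\cup V_i,C_i)$, which is uniformly distributed. Let $\Y^i$ be the sequence assigned to that pair.

Split $V_i$ at random into $\Gamma-1$ ordered blocks of size $p$, and insert $P$ at a uniformly random place among them. Let $V_i'$ be the union of the blocks before $P$. Given $(P\cup V_i,C_i)$, the result is a uniform ordered partition of $P\cup V_i$ into $\Gamma$ blocks, and the place of $P$ is uniform and independent of that partition. The sequence $\Y^i$ depends on neither. By the chain rule,
\[
\E\,I(\Y^i;\Z_P\mid\Z_{C_i\cup V_i'})=\frac1\Gamma\,\E\,I(\Y^i;\Z_{P\cup V_i}\mid\Z_{C_i})\le\frac{u_{j+1}(R+1)}{\Gamma}.
\]
Lemma~\ref{lem:glue} now gives a $P$-sequence of length $b\,u_{j+1}=u_j$ whose expected value of $\Phi$ meets the claimed bound. For each $(P,C)$, keep the best outcome of the remaining random choices. This proves the claim.

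Taking $j=0$ and $c=1$, and using~\eqref{eq:phiM}, we get $M\ge u_0\big(1-k(R+1)/\Gamma\big)\ge u_0/2$. This is~\eqref{eq:gen}. The two stated consequences are derived in the Appendix. \hfill$\square$

\section{Discussion}\label{sec:discussion}
In every scheme of Section~\ref{sec:scheme}, the broadcast by itself is independent of the files. All our results therefore remain true if secrecy against an outside listener~\cite{STC} is required as well.

The bounds also apply to one-time broadcast encryption. In that problem a message must reach an arbitrary set of users, and must stay perfectly hidden from any $\ell$ users outside the set. Suppose that each user's key is $M$ times as long as the message and the ciphertext is $R$ times as long. Two independent instances give an $\ell$-private caching scheme for $N=2$ at $(2M,2R)$. By Theorem~\ref{th:lin}, for $K\ge2\ell$ every linear scheme with $R<\ell/20$ has $M\ge2^{\Omega(\ell/R)}$. The single-file scheme of Section~\ref{sec:scheme}-C achieves $M=(R/(R-1))^\ell$ for every integer $R\ge2$ and every $K$, so the exponent is right up to a constant. By Theorem~\ref{th:gen}, no scheme of any kind combines polynomial keys with a ciphertext expansion of $\ell^{o(1)}$, even for arbitrarily long messages.

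Three things are left open. First, we do not find the exact tradeoff. For $N\to\infty$, $M=mN$ with $0<m\le1$, and $K\ge\ell+1/m$, Theorems~\ref{th:ach} and~\ref{th:lb}(a) give only
\[
\ell+\frac{1-m}{2m}\le R^\star\le\ell+\frac1m .
\]
Thus the excess over $\ell$ is not determined exactly, even for $\ell=1$. Second, for arbitrary schemes with few files, the bound of Theorem~\ref{th:gen} is quasipolynomial while the best scheme we have is exponential. The loss arises because the sets $P$ grow by a factor of $\Gamma$ at each level, which limits the depth of the induction. Third, our main scheme uses files whose length is doubly exponential in $K$, and it would be valuable to obtain the same rate with shorter files.

\appendices
\section{Remaining Calculations}
\emph{Proof of Theorem~\ref{th:gap}.} Put $a=M-1$ and $x=\min\{K,(N-1)/a\}$, with $x=K$ if $a=0$. We first show that
\begin{equation}\label{eq:x}
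R^\star(M)\ge x/10 .
\end{equation}

\emph{Case 1: $a\le1/2$.} In Theorem~\ref{th:lb}(b) take $s=\min\{N,K\}-1$ and $r=\min\{\lfloor(K-1)/s\rfloor,\lfloor1/a\rfloor-1\}\ge1$. Since $(r+1)a\le1$, the bound is at least $rs/2$. If $r=\lfloor(K-1)/s\rfloor$, then $rs\ge\max\{s,K-s\}\ge K/2$. Otherwise $s=N-1$ and $r=\lfloor1/a\rfloor-1\ge1/(3a)$. In both cases $R^\star\ge x/6$.

\emph{Case 2: $a>1/2$.} Put $y=\min\{K,(N+1)/(M+1)\}$. Since $M+1\le5a$, we have $y\ge x/5$. If $y<1$, then $R^\star\ge1>y$. Otherwise use Theorem~\ref{th:lb}(a) with $\lambda=1$ and $k=\lfloor y\rfloor-1$. Then $(k+1)M\le N-k$, so the $j$th term is at least $1-j/(k+1)$. Hence $R^\star\ge1+k/2\ge y/2\ge x/10$.

Now $R_A\le\ell+x$. If $N\ge\ell$, then $R^\star\ge\ell$. With~\eqref{eq:x}, this gives both bounds on the ratio. If $N<\ell$ and $M\le N$, then Theorem~\ref{th:lb}(c) gives $R^\star\ge\ell/24$, and so $R_A\le34R^\star$.

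\emph{The comparison in Theorem~\ref{th:lin}.} We have
\[
U\le x+\min\{\ell,N\}+\min\Big\{\ell,\frac{N\ell}{\log(2M)}\Big\}.
\]
By~\eqref{eq:x}, Theorem~\ref{th:lb}(a) and~\eqref{eq:lin}, the three terms are at most $10R_L$, $R_L$ and $400R_L$.

For the upper bound, $R_A\le2U$ if $\log(2M)\le2N$. Otherwise $M>2^{2N-1}\ge2N^2$, so $M/N\ge\sqrt{2M}$ and $\ln(M/N)\ge\frac13\log(2M)$. The second bound of Theorem~\ref{th:ach} is then at most $3\big(N+N\ell/\log(2M)\big)$. The better of the two bounds is at most $3U$.

\emph{The consequences in Theorem~\ref{th:gen}.} Since $R\ge1$, we have $\Gamma\le5kR$, and we may assume $\ell\ge2$. Let $M\le\ell^a$ and take $k=2a$. If $\Gamma^k>(\ell-1)/k$, then $\Gamma=\Omega_a(\ell^{1/k})$. Otherwise every factor in~\eqref{eq:gen} is at least half of its unrounded value, so
\[
\ell^{k/2}\ge M\ge\frac12\Big(\frac{\ell-1}{2k}\Big)^k\Gamma^{-k(k+1)/2}.
\]
In both cases $\Gamma=\Omega_a(\ell^{1/(k+1)})$, which is the first consequence. If $R\le(\log\ell)^{O(1)}$, take $k=\lfloor c\log\ell/\log\log\ell\rfloor$, with $c>0$ so small that $k\Gamma^k\le\sqrt\ell$ for large $\ell$. Every factor in~\eqref{eq:gen} is then at least $\sqrt\ell/4$, which gives the second.

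\begin{thebibliography}{99}
\bibitem{MN} M.~A. Maddah-Ali and U.~Niesen, ``Fundamental limits of caching,'' \emph{IEEE Trans. Inf. Theory}, vol.~60, no.~5, 2014.
\bibitem{RPKP} V.~Ravindrakumar, P.~Panda, N.~Karamchandani, and V.~Prabhakaran, ``Private coded caching,'' arXiv:1605.01348, 2016.
\bibitem{FLK1} H.~Fang, N.~Liu, and W.~Kang, ``Characterizing the optimal memory-rate tradeoff in secure coded caching for small buffer or small rate,'' arXiv:2504.19601, 2025.
\bibitem{FLK3} H.~Fang, N.~Liu, and W.~Kang, ``The exact memory-rate tradeoff for three-user secure coded caching,'' arXiv:2611.06311, 2026.
\bibitem{FLK2} H.~Fang, N.~Liu, and W.~Kang, ``Order-optimal coded caching with file and demand privacy,'' arXiv:2610.06998, 2026.
\bibitem{STC} A.~Sengupta, R.~Tandon, and T.~C. Clancy, ``Fundamental limits of caching with secure delivery,'' \emph{IEEE Trans. Inf. Forensics Security}, vol.~10, no.~2, 2015.
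\bibitem{MS} K.~Ma and S.~Shao, ``Secure coded caching with colluding users,'' arXiv:1910.08268, 2019.
\bibitem{FN} A.~Fiat and M.~Naor, ``Broadcast encryption,'' in \emph{Proc. CRYPTO}, 1993.
\bibitem{BC} C.~Blundo and A.~Cresti, ``Space requirements for broadcast encryption,'' in \emph{Proc. EUROCRYPT}, 1994.
\bibitem{KYDB} K.~Kurosawa, T.~Yoshida, Y.~Desmedt, and M.~Burmester, ``Some bounds and a construction for secure broadcast encryption,'' in \emph{Proc. ASIACRYPT}, 1998.
\bibitem{LS} M.~Luby and J.~Staddon, ``Combinatorial bounds for broadcast encryption,'' in \emph{Proc. EUROCRYPT}, 1998.
\bibitem{Shamir} A.~Shamir, ``How to share a secret,'' \emph{Commun. ACM}, vol.~22, no.~11, 1979.
\bibitem{CFL} Z.~Chen, P.~Fan, and K.~B. Letaief, ``Fundamental limits of caching: Improved bounds for users with small buffers,'' \emph{IET Commun.}, vol.~10, no.~17, 2016.
\bibitem{WC} K.~Wan and G.~Caire, ``On coded caching with private demands,'' \emph{IEEE Trans. Inf. Theory}, vol.~67, no.~1, 2021.
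\bibitem{AA} B.~Applebaum and B.~Arkis, ``On the power of amortization in secret sharing: $d$-uniform secret sharing and CDS with constant information rate,'' in \emph{Proc. TCC}, 2018.
\bibitem{ABNP} B.~Applebaum, A.~Beimel, O.~Nir, and N.~Peter, ``Better secret sharing via robust conditional disclosure of secrets,'' in \emph{Proc. STOC}, 2020.
\bibitem{YMA} Q.~Yu, M.~A. Maddah-Ali, and A.~S. Avestimehr, ``Characterizing the rate-memory tradeoff in cache networks within a factor of 2,'' \emph{IEEE Trans. Inf. Theory}, vol.~65, no.~1, 2019.
\bibitem{BCCT} J.~Bennett, A.~Carbery, M.~Christ, and T.~Tao, ``The Brascamp--Lieb inequalities: Finiteness, structure and extremals,'' \emph{Geom. Funct. Anal.}, vol.~17, 2008.
\bibitem{ZY} Z.~Zhang and R.~W. Yeung, ``On characterization of entropy function via information inequalities,'' \emph{IEEE Trans. Inf. Theory}, vol.~44, no.~4, 1998.
\end{thebibliography}
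\end{document}
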